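# The rank of the Drinfeld double of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and let $r$ be the rank of its Drinfeld double, that is, the number of simple modules. We prove that $\log_2|G|\le 2^{6\sqrt{\log_2 r}}$ for large $r$. Thus $r$ grows faster than every power of $\log|G|$, which is false for the number of conjugacy classes. It follows that there are at most $\exp(r^{o(1)})$ doubles of rank at most $r$. For doubles of finite groups, this answers the question of Bruillard, Ng, Rowell and Wang on bounding the dimension of a modular category by its rank. We also show that a $p$-group whose double has rank $p^a$ has order less than $p^{4^a}$, for every prime $p$.

*Keywords:* Drinfeld doubles, modular categories, conjugacy classes.

*2020 Mathematics Subject Classification:* Primary 18M20, 20E45; Secondary 16T05, 20D15.

## Introduction

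The rank-finiteness theorem of Bruillard, Ng, Rowell and Wang says that only finitely many modular categories have a given rank. Its authors ask for an explicit bound on the dimension in terms of the rank. They also discuss how fast the number of categories grows (cf. [BNRW], Question 4.6 and Remark 4.5 of the arXiv version; see [BCPT], §4.3, for recent numerical data). This paper treats both problems for the module category of the Drinfeld double $D(G)$ of an arbitrary finite group $G$. All logarithms are in base 2 unless another base is shown.

This category has dimension $|G|^2$, and its rank $r(G)$ is the number of conjugacy classes of commuting pairs in $G$. In particular $r(G)$ is at least the number $k(G)$ of conjugacy classes. Lower bounds for $k(G)$ are due to Pyber [P1], Keller [K] and Baumeister, Maróti and Tong-Viet [BMT], with a sharper one for nilpotent groups due to Jaikin-Zapirain [J]. They give
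$$\log|G|=O\big(r(\log r)^{3+\varepsilon}\big),\qquad r=r(G),$$
and we know of no better published bound for general $G$.

No estimate for $k(G)$ can lower the exponent of $r$ below $1/3$. Indeed, Kovács and Leedham-Green [KL] constructed groups of order $p^p$ with fewer than $p^3$ classes. However, Etingof [E] observed that groups of this kind have large abelian centralizers, so that their doubles have very large rank.

We prove that $\log|G|\le r^{o(1)}$ for all finite groups. The proof uses a single filtration $M_1\supseteq M_2\supseteq\cdots$, where $M_i$ consists of the elements which move a fixed chief series down by at least $i$. We estimate $\log[G:M_i]$ in two ways.

The lower estimate uses both halves of the double. We pair the linear characters of $M_i$ with the elements centralized by $M_i$, and find that $\log[G:M_i]/i$ drops by almost $1/2$ each time $i$ is doubled. So this ratio is large when $i$ is much smaller than $\log|G|$.

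The upper estimate comes from the dual group of $M_i/M_{2i}$. It is generated, layer by layer, by characters with small orbits. If the ratio is large, then sums of a few such characters lie in very many different orbits.

Counting orbits on abelian normal sections is a standard method for class numbers (cf. [P1]), and the filtration is a form of the stability series of Kaloujnine and Hall (cf. [H]). Our argument is elementary except for a bound on the index of the Fitting subgroup, which we take from [P1] and [K]. That bound depends on the classification of finite simple groups.

We do not treat arbitrary modular categories, and twisted doubles are covered only in part (§3.6). Nor do we claim that the bound is optimal (Conjecture 1.7).

## §1 Notation and terminology

**1.1 Finite groups.** Throughout, $G$ is a finite group and $F$ is its Fitting subgroup. Recall that $F$ centralizes every chief factor of $G$. We write $\operatorname{Irr}(G)$ for the set of irreducible complex characters, and $k(G)=|\operatorname{Irr}(G)|$. The dual of a finite abelian group $A$ is $A^\vee=\operatorname{Hom}(A,\mathbb C^\times)$.

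We set $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, so that
$$[x,gh]=[x,h]\,[x,g]^h,\qquad [xy,g]=[x,g]^y\,[y,g].\tag{1}$$

**1.2 Drinfeld doubles.** The simple modules of the complex Hopf algebra $D(G)$ correspond to the conjugacy classes of pairs $(x,\pi)$ with $x\in G$ and $\pi\in\operatorname{Irr}(C_G(x))$ (cf. [DPR]). Their number is the *rank* $r(G)$. It also equals the number of commuting triples in $G$ divided by $|G|$.

**Definition 1.3.** *For a normal subgroup $K$ of $G$, set*
$$r_K(G):=\sum_x k\big(C_G(x)\big),$$
*where $x$ runs over representatives of the conjugacy classes of $G$ contained in $K$.*

**Remarks 1.4.** (a) We have $r_G(G)=r(G)$.

(b) The term $x=1$ gives $r_K(G)\ge k(G)$. If $K\ne1$, then $r_K(G)\ge4$.

**1.5 The filtration attached to a chief series.** Fix a normal subgroup $K\neq 1$ of $G$, and put
$$n:=\log|K|,\qquad \rho:=\log r_K(G),\qquad B:=\big\lceil \rho+\log[G:F]\big\rceil .$$
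Thus $B\ge\rho\ge2$.

Choose normal subgroups $1=N_0<N_1<\dots<N_\ell=K$ of $G$ whose successive quotients are chief factors of $G$. For real $t\ge0$, let $N(t)$ be the largest $N_j$ of order at most $2^t$. For $t<0$, let $N(t)=1$. For each integer $i\ge1$, define
$$M_i:=\big\{\,g\in G\ \big|\ [z,g]\in N(t-i)\ \text{ for all } t\in\mathbb R,\ z\in N(t)\,\big\},\qquad m(i):=\log[G:M_i].$$
This is the intersection of the centralizers of the sections $N(t)/N(t-i)$. Hence the $M_i$ form a descending chain of normal subgroups of $G$.

Our main result is the following.

**Theorem 1.6.** *(a) There is an absolute constant $c$ such that, for every finite group $G$ and every normal subgroup $K\ne1$,*
$$\log|K|\ \le\ c\,\rho^{14}\,2^{\sqrt{32\rho}},\qquad \rho=\log r_K(G).$$
*In particular, whenever $r(G)$ is large enough,*
$$\log|G|\ \le\ 2^{\,6\sqrt{\log r(G)}}.$$

*(b) Let $\nu(r)$ be the number of isomorphism classes of finite groups whose double has rank at most $r$. Then $\log\nu(r)\le2^{\,17\sqrt{\log r}}$ for large $r$.*

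*(c) If $p$ is a prime, $|G|=p^e>1$ and $a=\log_p r(G)$, then $e<4^a$.*

We expect a stronger bound, which we have not proved.

**Conjecture 1.7.** *There is a constant $C$ such that $\log|G|\le(\log r(G))^C$ for all finite groups $G$.*

## §2 General properties of the filtration

We keep the notation of §1.5. The first lemma relates orbit counts to the rank.

**Lemma 2.1.** *Let $M$ be a normal subgroup of $G$.*

*(a) The group $G$ has at most $k(G)$ orbits on $\operatorname{Irr}(M)$.*

*(b) If $N\subseteq K$ is normal in $G$ and $[N,M]=1$, then*
$$|N|\cdot\big|M/[M,M]\big|\ \le\ r_K(G)\,[G:M].$$

*Proof.* (a) Every element of $\operatorname{Irr}(M)$ lies under some element of $\operatorname{Irr}(G)$. By Clifford's theorem, those lying under a given one form a single orbit.

(b) To count the orbits of $G$ on $N\times\operatorname{Irr}(M)$, choose a representative $x$ of each $G$-class in $N$ and count the orbits of $C_G(x)$ on $\operatorname{Irr}(M)$. Since $M$ is a normal subgroup of $C_G(x)$, part (a) bounds the latter number by $k(C_G(x))$. So there are at most $r_K(G)$ orbits in all.

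The subgroup $M$ acts trivially on $N\times\operatorname{Irr}(M)$, hence each orbit has at most $[G:M]$ elements. Finally, $|\operatorname{Irr}(M)|\ge|M/[M,M]|$. $\square$

**Lemma 2.2.** *(a) Let $L_0\subseteq L$ be normal subgroups of $G$ such that $L/L_0$ is abelian and centralized by $F$. Then $|L/L_0|\le2^B$.*

*(b) Every chief factor of $G$ has order at most $2^B$.*

*(c) If $0\le t\le n$, then $\log|N(t)|\ge t-B$. For all real $t$ and all $u\ge0$, one has $|N(t)/N(t-u)|\le2^{u+B}$.*

*Proof.* (a) By Lemma 2.1(a), the subset $(L/L_0)^\vee$ of $\operatorname{Irr}(L)$ consists of at most $k(G)$ orbits. Each has at most $[G:F]$ elements, and $k(G)[G:F]\le 2^B$.

(b) For an abelian chief factor this follows from (a). If $L/L_0$ is a nonabelian chief factor, then $L\cap F\subseteq L_0$, so $|L/L_0|\le[G:F]$.

(c) Let $0\le t\le n$. Either $N(t)=K$, or the next term of the series has order greater than $2^t$. By (b), the first claim holds in both cases.

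The second claim is trivial if $t-u\ge n$. If $t-u<0$, it follows from $|N(t)|\le\max(1,2^t)\le 2^u$. Otherwise combine $|N(t)|\le2^t$ with the first claim applied to $t-u$. $\square$

**Lemma 2.3.** *For all $i,j\ge1$:*

*(a) $F\subseteq M_1$, $\ [M_i,M_j]\subseteq M_{i+j}$, and $[N(i),M_i]=1$;*

*(b) $|M_i/M_{i+1}|\le2^B$ and $m(i)\le Bi$.*

*Proof.* (a) Suppose $N(t)=N_h$ with $h\ge1$. Then $|N_{h-1}|\le|N_h|/2\le2^{t-1}$, so $N_{h-1}\subseteq N(t-1)$. As $F$ centralizes $N_h/N_{h-1}$, we get $F\subseteq M_1$.

Both $[[N(t),M_i],M_j]$ and $[[N(t),M_j],M_i]$ lie in the normal subgroup $N(t-i-j)$. By the three subgroups lemma, so does $[N(t),[M_i,M_j]]$. This proves the second claim. The third holds because $N(0)=1$.

(b) By (a), the group $M_i/M_{i+1}$ is abelian and centralized by $F$, so Lemma 2.2(a) applies. Moreover $m(1)\le\log[G:F]\le B$. $\square$

We can now prove the lower estimate.

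**Proposition 2.4.** *For every positive integer $U$,*
$$\frac{m(U)}{U}\ \ge\ \frac12\log\frac nU-\frac{2B}{U}.$$

*Proof.* Let $1\le i\le n$. By Lemma 2.3(a), the group $M_i$ centralizes $N(i)$, and $M_i/M_{2i}$ is abelian. So Lemma 2.1(b) and Lemma 2.2(c) give
$$(i-B)+\big(m(2i)-m(i)\big)\ \le\ \rho+m(i).$$
Since $\rho\le B$, dividing by $2i$ yields
$$\frac{m(i)}{i}\ \ge\ \frac{m(2i)}{2i}+\frac12-\frac Bi .\tag{2}$$

If $U>n$, the claim is trivial because $m(U)\ge 0$. Otherwise choose $f\ge0$ with $2^fU\le n<2^{f+1}U$, and add the inequalities (2) for $i=U,2U,\dots,2^fU$. This gives
$$\frac{m(U)}{U}\ \ge\ \frac{f+1}{2}-\frac{2B}{U},$$
and $f+1>\log(n/U)$. $\square$

The upper estimate rests on the next lemma, which concerns an arbitrary filtered module. We write the module additively.

**Lemma 2.5.** *Let $V$ be a finite $G$-module with submodules $0=V_0\subseteq V_1\subseteq\dots\subseteq V_h=V$, and let $s\ge0$. Call $x\in V$ small if its orbit has at most $2^s$ elements. Assume that, for $1\le i\le h$:*

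*(i) $|V_i/V_{i-1}|\le2^B$;*

*(ii) the abelian group $V_i/V_{i-1}$ is generated by the images of the small elements of $V_i$.*

*If $j,q$ are positive integers with $j(s+qB)\le\log|V|$, then $G$ has at least $q^j$ orbits on $V$.*

*Proof.* For $v\in V$, let $O_i(v)$ be the orbit of the image of $v$ in $V/V_i$. Call an index $i\in\{1,\dots,h\}$ *full for $v$* if the whole coset $v+V_i$ maps into a single orbit of $V/V_{i-1}$. Otherwise call it *free for $v$*. Which case occurs depends only on $v$ modulo $V_i$.

The projection $O_{i-1}(v)\to O_i(v)$ is always onto. If $i$ is full for $v$, then $O_{i-1}(v)$ is the entire preimage of $O_i(v)$. Therefore
$$\sum_{i\ \text{full for}\ v}\log|V_i/V_{i-1}|\ \le\ \log|O_0(v)|.\tag{3}$$

Next we claim that, *if $i$ is free for $v$, then there is a small $x\in V_i$ such that $v+x$ and $v$ lie in different orbits modulo $V_{i-1}$.*

Let $X$ be the image in $V/V_{i-1}$ of the set of small elements of $V_i$. It is stable under $G$. If the claim failed, applying $G$ would give $O_{i-1}(v)+X\subseteq O_{i-1}(v)$. By (ii) and finiteness, $O_{i-1}(v)$ would then be stable under translation by all of $V_i/V_{i-1}$. So $i$ would be full for $v$, a contradiction. For each $v$ and each index $i$ free for $v$, fix such an element $x(v,i)$.

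We now attach a vector to every word $(c_1,\dots,c_j)\in\{1,\dots,q\}^j$. Start with $v_0=0$ and $i_0=h+1$. For $l=1,\dots,j$, let $i_l$ be the $c_l$-th largest of the indices below $i_{l-1}$ which are free for $v_{l-1}$, and set
$$v_l:=v_{l-1}+x(v_{l-1},i_l).$$

To see that $i_l$ exists, suppose that fewer than $q$ indices below $i_{l-1}$ are free for $w:=v_{l-1}$. For $1\le e<l$ we have $w\equiv v_{e-1}$ modulo $V_{i_e}$. So an index $i$ with $i_e\le i<i_{e-1}$ is free for $w$ exactly when it is free for $v_{e-1}$. There are $c_e\le q$ such indices. Altogether, fewer than $jq$ indices are free for $w$.

Also $w$ is a sum of fewer than $j$ small elements, so $\log|O_0(w)|\le js$. By (i) and (3) we get $\log|V|<jqB+js$, against the hypothesis. Hence the construction never stops early.

Finally, take two words which first differ in position $l$, say with $c_l<c'_l$. They share the vector $v_{l-1}$, and $i_l>i'_l$. Modulo $V_{i_l-1}$, their final vectors are
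$$v_{l-1}+x(v_{l-1},i_l)\qquad\text{and}\qquad v_{l-1}.$$
These lie in different orbits. So the $q^j$ final vectors represent distinct orbits on $V$. $\square$

## §3 The filtration on characters

We first construct the small elements needed to apply Lemma 2.5.

**3.1 An explicit family of characters.** Fix an integer $u\ge1$. By Lemma 2.3(a) the group $M_u/M_{2u}$ is abelian, and we consider the $G$-module
$$V:=(M_u/M_{2u})^\vee .$$
For $0\le i\le u$, let $V_i$ be the submodule of characters which are trivial on $M_{u+i}$. Then $V_0=0$ and $V_u=V$, and restriction gives
$$V_i/V_{i-1}\ \cong\ (M_{u+i-1}/M_{u+i})^\vee .\tag{4}$$

Fix $t\in\mathbb R$, and use a bar for images in $G/N(t-2u)$. By the definition of $M_u$, the subgroups $\overline{M_u}$ and $\overline{N(t-u)}$ commute. Hence
$$A_t:=\overline{M_u\cap N(t-u)}$$
is an abelian normal subgroup which is centralized by both of them.

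For $z\in N(t)$ and $g\in M_u$, the commutator $[z,g]$ lies in $M_u\cap N(t-u)$. By the first identity in (1), the map
$$M_u\longrightarrow A_t,\qquad g\longmapsto\overline{[z,g]}$$
is a homomorphism. It is trivial on $M_{2u}$, by the definition of $M_{2u}$. By the second identity in (1), it depends only on the coset $zN(t-u)$.

So each $\lambda\in A_t^\vee$ gives an element of $V$, namely
$$\chi_{z,\lambda}(g):=\lambda\big(\overline{[z,g]}\big).$$
Let $X_t$ be the set of all these characters. It is stable under $G$, which acts by conjugating $z$ and $\lambda$ simultaneously. By Lemma 2.2(c),
$$|X_t|\ \le\ |N(t)/N(t-u)|\cdot|N(t-u)/N(t-2u)|\ \le\ 2^{2u+2B}.\tag{5}$$

**Lemma 3.2.** *For $1\le i\le u$, the group $V_i/V_{i-1}$ is generated by the images of the elements of $V_i\cap\bigcup_tX_t$.*

*Proof.* Put $b=u+i$, so that $b\le2u$. By (4) and duality for finite abelian groups, it suffices to show the following: for each $g\in M_{b-1}\setminus M_b$, some character in $\bigcup_tX_t$ is trivial on $M_b$ but not on $g$.

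As $g\notin M_b$, there are $t$ and $z\in N(t)$ with $[z,g]\notin N(t-b)$. Since $N(t-b)\supseteq N(t-2u)$, the element $\overline{[z,g]}$ of $A_t$ lies outside the subgroup $A':=A_t\cap\overline{N(t-b)}$. Choose $\lambda\in A_t^\vee$ which is trivial on $A'$ but not on $\overline{[z,g]}$.

Then $\chi_{z,\lambda}(g)\ne1$. For $g'\in M_b$ we have $\overline{[z,g']}\in A'$, so $\chi_{z,\lambda}(g')=1$. $\square$

**Proposition 3.3.** *For all integers $q\ge2$ and $u\ge qB$,*
$$m(2u)-m(u)\ \le\ 4u\left(1+\frac{\log k(G)}{\log q}\right).$$

*Proof.* Consider the filtered module $V$ of §3.1, for which $\log|V|=m(2u)-m(u)$. It satisfies condition (i) of Lemma 2.5, by (4) and Lemma 2.3(b). It satisfies condition (ii) with $s=2u+2B$, by (5) and Lemma 3.2. Since $u\ge qB\ge2B$, we have $s+qB\le4u$.

Put $j=\lfloor\log|V|/(4u)\rfloor$. By Lemma 2.5, the group $G$ has at least $q^j$ orbits on $V$; this is trivially true if $j=0$. As $V\subseteq\operatorname{Irr}(M_u)$, Lemma 2.1(a) gives $q^j\le k(G)$. The claim follows from $\log|V|<4u(j+1)$. $\square$

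Comparing the two estimates gives an explicit inequality.

**Proposition 3.4.** *We have $\ n\le2^{13}B^2\,2^{\sqrt{32\rho}}$.*

*Proof.* Put $y=\lceil\sqrt{8\rho}\,\rceil$, $\ q=2^y$ and $u_0=qB$. Choose an integer $f$ with $B\le2^f<2B$, and put $U=2^fu_0$. Then
$$Bu_0\le U<2^{y+1}B^2\qquad\text{and}\qquad U\ge4B .$$

By Lemma 2.3(b), $m(u_0)\le Bu_0\le U$. Apply Proposition 3.3 to $u=u_0,2u_0,\dots,U/2$. These values have sum less than $U$, and $\log k(G)\le\rho$, so
$$\frac{m(U)}{U}\ \le\ 5+\frac{4\rho}{y}.$$
On the other hand, Proposition 2.4 gives
$$\frac{m(U)}{U}\ \ge\ \frac12\log\frac nU-\frac12 .$$
Therefore
$$\log n\ \le\ \log U+11+\frac{8\rho}{y}\ \le\ 12+2\log B+y+\frac{8\rho}{y}\ \le\ 13+2\log B+2\sqrt{8\rho}.\qquad\square$$

It remains to bound $B$. We use two published results.

- (Pyber [P1]; the exponent is improved in [BMT].) There is a constant $c_1$ such that $\log|H|\le c_1(\log k(H))^7$ for every finite group $H$ with trivial solvable radical.
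- (Keller [K].) There is a constant $\beta>0$ such that $k(H)\ge|H|^\beta$ for every finite solvable group $H$ with trivial Frattini subgroup.

**Lemma 3.5.** *There is an absolute constant $c_2$ such that $B\le c_2\,\rho^7$.*

*Proof.* Let $R$ be the solvable radical of $G$, and $\Phi(R)$ its Frattini subgroup. Since $k(G/R)\le k(G)\le2^\rho$, Pyber's result gives $\log[G:R]\le c_1\rho^7$.

Each class of $G$ contained in $R$ splits into at most $[G:R]$ classes of $R$. Hence
$$k(R/\Phi(R))\le k(R)\le[G:R]\,k(G).$$
The group $R/\Phi(R)$ has trivial Frattini subgroup, so Keller's result gives
$$\log[R:\Phi(R)]\le\beta^{-1}(c_1\rho^7+\rho).$$
Finally, $\Phi(R)$ is nilpotent and normal in $G$, so it lies in $F$. Thus $\log[G:F]=O(\rho^7)$. $\square$

***Proof of Theorem 1.6.*** (a) The first inequality follows from Proposition 3.4 and Lemma 3.5. For the second, take $K=G$ and note that $\sqrt{32}<6$.

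(b) Put $\rho=\log r$ and $L=c\,\rho^{14}\,2^{\sqrt{32\rho}}$. By (a), every group counted by $\nu(r)$ has order at most $2^L$. By [P2], the number of groups of order $N$ is at most $2^{O((\log N)^3)}$. So $\log\nu(r)=O(L^3)$, and the claim follows because $3\sqrt{32}<17$.

(c) We repeat the proof of Proposition 2.4 in base $p$. Take a chief series with $|N_j|=p^j$ for $0\le j\le e$, and put $N_j=1$ for $j<0$. Let $P_i$ be the intersection of the centralizers of the sections $N_j/N_{j-i}$ with $j\le e$. Put $\mu(i)=\log_p[G:P_i]$.

Then $P_1=G$ and $[N_i,P_i]=1$ for $i\le e$. The three subgroups lemma gives $[P_i,P_i]\subseteq P_{2i}$. So, for $1\le i\le e$, Lemma 2.1(b) with $K=G$ gives
$$i+\mu(2i)-\mu(i)\le a+\mu(i),$$
that is,
$$\frac{\mu(2i)}{2i}\ \le\ \frac{\mu(i)}{i}-\frac12+\frac a{2i}.$$

Choose $f$ with $2^f\le e<2^{f+1}$, and add these inequalities for $i=1,2,4,\dots,2^f$. Since $\mu(1)=0$ and $\mu(2^{f+1})\ge0$, we obtain $(f+1)/2<a$. Hence $e<2^{f+1}<4^a$. $\square$

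**3.6 Generalizations.** Let $\omega$ be a normalized 3-cocycle on $G$. The simple modules of the twisted double $D^\omega(G)$ correspond to classes of pairs $(x,\pi)$, where $\pi$ is an irreducible projective representation of $C_G(x)$ (cf. [DPR]). Its 2-cocycle is
$$\omega_x(g,h)=\frac{\omega(x,g,h)\,\omega(g,h,x)}{\omega(g,x,h)} .$$

Suppose that $\omega$ is inflated from $G/K$. Then $\omega_x=1$ for all $x\in K$, so the rank $r$ of $D^\omega(G)$ is at least $r_K(G)$. Theorem 1.6(a) therefore gives $\log|K|\le2^{6\sqrt{\log r}}$ for large $r$.

For a general cocycle, Proposition 3.3 still bounds the filtration in terms of the rank, because it involves only $k(G)$. The proof of Lemma 2.1(b), however, breaks down, and we leave that case open.

**3.7 Examples.** (a) For the symmetric groups one has (cf. [BF])
$$\sum_{N\ge0}r(S_N)\,x^N=\prod_{j\ge1}(1-x^j)^{-\sigma(j)},$$
where $\sigma(j)$ is the sum of the divisors of $j$. At $x=\exp(-\tau)$, the logarithm of the product is $O(\tau^{-2})$. Taking $\tau=N^{-1/3}$ gives $\log r(S_N)=O(N^{2/3})$. So $|G|$ is not bounded by any power of $r(G)$, and the constant in Conjecture 1.7 would have to exceed $3/2$.

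(b) The groups of [KL] have $|G|=p^p$ and $k(G)<p^3$, for arbitrarily large primes $p$. Hence parts (a) and (c) of Theorem 1.6 both fail if $r(G)$ is replaced by $k(G)$.
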